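\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Non-uniqueness of ground states]{Non-uniqueness of ground states for nonlinear Schr\"odinger equations with the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional $p$-Laplacian, ground states, non-uniqueness, Gagliardo-Nirenberg inequality, semiclassical states.}

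\begin{document}

\begin{abstract}
We show that the Schr\"odinger equation with the fractional $p$-Laplacian, a constant potential and a subcritical pure power can have two different positive radial ground states. This happens in every dimension $N$, for every value of $sp\in(0,N)$ and for arbitrarily many powers, once $p$ is large. The same is true for the Lane-Emden problem in a ball. As a consequence, for these exponents the optimizers of the fractional Gagliardo-Nirenberg inequality are not unique up to symmetries, and the Ljusternik-Schnirelmann lower bound for the number of semiclassical states doubles.
\end{abstract}

\maketitle

\section{Introduction}

The main part of this paper concerns the uniqueness question for the ground states of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
(-\Delta)^{s}_{p}u+u^{p-1}=u^{q-1} &\mbox{ in } \R^{N},\\
u\in W^{s,p}(\R^{N}),\quad u>0,
\end{array}
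\right.
\end{equation}
and of its Dirichlet counterpart in the unit ball,
\begin{equation}\label{PB}
\left\{
\begin{array}{ll}
(-\Delta)^{s}_{p}u=u^{q-1},\quad u>0 &\mbox{ in } \B_{1},\\
u\in W^{s,p}(\R^{N}),\quad u=0 &\mbox{ in } \R^{N}\setminus\B_{1}.
\end{array}
\right.
\end{equation}
Here $s\in(0,1)$, $p>1$, $N>sp$ and $p<q<p^{*}_{s}=\frac{Np}{N-sp}$. The operator $(-\Delta)^{s}_{p}$ is the differential of $\frac1p[u]^{p}$, where
$$
[u]^{p}=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^{p}}{|x-y|^{N+sp}}\,dxdy .
$$
We write $|u|_{r}$ for the $L^{r}$-norm, and we put $\|u\|^{p}=[u]^{p}+|u|_{p}^{p}$ for \eqref{P} and $\|u\|=[u]$ for \eqref{PB}. A \emph{ground state} is a nontrivial weak solution for which the energy $\frac1p\|u\|^{p}-\frac1q|u|_{q}^{q}$ is least. Equivalently, it is a minimizer of
\begin{equation}\label{S}
S_{q}=\inf_{u\neq0}\frac{\|u\|^{p}}{|u|_{q}^{p}},
\end{equation}
normalized by $\|u\|^{p}=|u|_{q}^{q}$.

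The positive ground state of \eqref{P} is known to be unique up to translations when $p=2$, and also in the local case $s=1$. It is natural to expect the same for all $s$ and $p$. Our main result says that this is false in every dimension.

\begin{theorem}\label{thm1}
Let $N\geq1$ and $0<\sigma<N$, and set
$$
\gamma_{k}=1+\frac{\sigma}{N}+\dots+\Big(\frac{\sigma}{N}\Big)^{k}.
$$
There exists $k_{0}$ such that for every integer $k\geq k_{0}$ the following holds. If $p$ is large enough and $s=\sigma/p$, then there is an exponent $q=q_{k}(p)\in(p,p^{*}_{s})$, with $|q-\gamma_{k}p|\leq\sqrt p$, for which \eqref{P} has two different positive, radial and nonincreasing ground states $u_{1}$, $u_{2}$. Moreover, for a suitable radius $r=r_{k}(p)$,
\begin{equation}\label{sep}
\frac{1}{|u_{1}|_{q}^{q}}\int_{\B_{r}}u_{1}^{q}\,dx\to1
\quad\mbox{ and }\quad
\frac{1}{|u_{2}|_{q}^{q}}\int_{\B_{r}}u_{2}^{q}\,dx\to0
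\quad\mbox{ as } p\to\infty .
\end{equation}
The same statement holds for \eqref{PB}.
\end{theorem}

In particular, the number of exponents $q$ for which uniqueness fails tends to infinity with $p$. Each of them lies in an open interval of exponents with at least two positive radial solutions; see Remark \ref{rem}.

Theorem \ref{thm1} has a consequence for the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
|u|_{q}\leq C\,[u]^{\vartheta}|u|_{p}^{1-\vartheta},\qquad \vartheta=\frac Ns\Big(\frac1p-\frac1q\Big).
\end{equation}
Among the dilations of a given function exactly one minimizes the quotient in \eqref{S}, and the minimum is a constant times $([u]^{\vartheta}|u|_{p}^{1-\vartheta}/|u|_{q})^{p}$. Hence $u_{1}$ and $u_{2}$ are optimizers of \eqref{GN} which are not related by translation, dilation and multiplication by a constant.

Let us describe the proof. We use the variable $t=\frac Np\log|x|$, up to a shift. As $p\to\infty$ with $sp$ fixed, \eqref{S} is governed by a shortest path problem on the line, whose optimal paths consist of finitely many jumps. The $L^{q}$-mass of a ground state sits at the starting point of such a path. When $q/p$ is close to $\gamma_{k}$, all the starting points in a certain interval $I_{k}$ are equally good to leading order, and the mass passes from one end of $I_{k}$ to the other as $q/p$ crosses $\gamma_{k}$. We show that it cannot do so continuously.

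First, the mass cannot split (Proposition \ref{dirac}). Second, it cannot concentrate at a certain interior point of $I_{k}$ (Proposition \ref{unstable}). This second fact is decided by exponentially small terms. We construct a deformation which moves the points of the path at different speeds. It gains at least $e^{-C(\sigma/N)^{k}p}$, while an iteration in the spirit of Moser \cite{Moser} shows that it loses at most $e^{-cp/k^{4}}$. For large $k$ the gain prevails.

\smallskip
In the second part we turn to the semiclassical problem
\begin{equation}\label{Pe}
\left\{
\begin{array}{ll}
\e^{sp}(-\Delta)^{s}_{p}u+V(x)u^{p-1}=u^{q-1} &\mbox{ in } \R^{N},\\
u\in W^{s,p}(\R^{N}),\quad u>0,
\end{array}
\right.
\end{equation}
where $V$ is continuous and satisfies the condition of Rabinowitz \cite{Rab}
\begin{equation}\tag{$V$}
\liminf_{|x|\to\infty}V(x)>\inf_{\R^{N}}V=1 .
\end{equation}
The value $1$ is only a normalization. Let $M=\{V=1\}$ and let $M_{\delta}$ be the closed $\delta$-neighborhood of $M$. Ambrosio and Isernia \cite{AI} obtained $\cat_{M_{\delta}}(M)$ solutions for small $\e$, where $\cat$ is the Ljusternik-Schnirelmann category. Their limit profiles are ground states of \eqref{P}. We prove that the profile need not be unique, and that the count then doubles.

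\begin{theorem}\label{thm2}
Let $N,s,p,q$ be as in Theorem \ref{thm1} for problem \eqref{P}, and assume $(V)$. Given $\delta>0$, for all small $\e>0$ problem \eqref{Pe} has two disjoint families of solutions, each with at least $\cat_{M_{\delta}}(M)$ elements. If $\e_{n}\to0$ and $u_{n}$ is one of these solutions for $\e=\e_{n}$, then along a subsequence there are points $x_{n}\to x_{0}\in M$ such that $u_{n}(x_{n}+\e_{n}\,\cdot)$ converges in $W^{s,p}(\R^{N})$ to a ground state of \eqref{P}. The two families have no limit in common, even up to translations.
\end{theorem}

For $s=1$, uniqueness in $\R^{N}$ is due to Kwong \cite{Kw} when $p=2$ and to Serrin and Tang \cite{ST} for the $p$-Laplacian; see also \cite{PZZ}. For the ball we refer to \cite{GNN,AY}. For $p=2$ and $s<1$, after the work of Amick and Toland \cite{AT} on the Benjamin-Ono equation, the uniqueness of ground states of \eqref{P} was proved by Frank and Lenzmann \cite{FL} for $N=1$ and by Frank, Lenzmann and Silvestre \cite{FLS} for all $N$. These works underlie the construction of concentrating solutions in \cite{DPW}. Fall and Weth \cite{FW} and Jiang, Zeng and Zhou \cite{JZZ} have results on all positive solutions in dimension one, and DelaTorre and Parini \cite{DP} study ground states in the ball. In the opposite direction, D\'avila, del Pino and Guerra \cite{DPG} found three positive radial solutions of a local equation whose nonlinearity is a sum of two powers. We are not aware of an earlier example of non-uniqueness for \eqref{P} or \eqref{PB}, where there is a single power.

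The idea that $p\to\infty$ turns a Rayleigh quotient into a problem about distances comes from \cite{JLM}, and from \cite{LL} in the fractional case with $s$ fixed. Our regime is different, since $s=\sigma/p\to0$. The threshold for $p$ in Theorem \ref{thm1} is not explicit, and the theorem gives no information for $p$ near $2$ or $s$ near $1$.

\smallskip
Section \ref{Sect2} deals with the radial kernel and with the shortest path problem. Theorem \ref{thm1} is proved in Section \ref{Sect3}, and Theorem \ref{thm2} in Section \ref{Sect4}.

\section{Preliminaries}\label{Sect2}

From now on $N$ and $\sigma=sp$ are fixed, and
$$
\theta=\frac{\sigma}{N}\in(0,1),\qquad \ell=\log\frac1\theta,\qquad \gamma_{j}=\sum_{i=0}^{j}\theta^{i},
$$
so that $\gamma_{j}=1+\theta\gamma_{j-1}$. The letters $C,c$ denote positive constants which depend only on $N$ and $\sigma$. It is essential that they do not depend on $k$. Any further dependence is shown by a subscript, as in $C_{k}$.

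For $z\in[0,1)$ let $\Theta(z)$ be the mean of $|e_{1}-z\xi|^{-N-\sigma}$ over $\xi\in\mathbb S^{N-1}$. This is the usual kernel for radial functions, see \cite{FS,BMS}. For $h>0$ we set $\kappa(h)=\Theta(e^{-ph/N})$.

\begin{lemma}\label{kernel}
Let $p\geq N$. Then $c\leq\kappa(h)\leq C(1+h^{-1-\sigma})$, and $\kappa(h')\leq C\kappa(h)$ whenever $h'\geq h/2$. If $ph\geq N$, then $|\kappa(h)-1|\leq Ce^{-ph/N}$.
\end{lemma}

\begin{proof}
The function $\Theta$ is smooth and positive on $[0,1)$, and $\Theta(0)=1$. The identity $|e_{1}-z\xi|^{2}=(1-z)^{2}+z|e_{1}-\xi|^{2}$ shows that $c\leq(1-z)^{1+\sigma}\Theta(z)\leq C$. All the assertions follow.
\end{proof}

In the shortest path problem, a jump from $t$ to $\tau$ costs
$$
\rho(t,\tau)=e^{\theta\tau-t},
$$
and stopping at $t$ costs $e^{-t}$. We write down its value function directly. For $j\geq0$ define $t_{j}$ and $U_{j}$ on $\R$ by
$$
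t_{j}(y)=\gamma_{j}y-\ell\sum_{n=0}^{j-1}\gamma_{n},\qquad U_{j}(t_{j}(y))=\gamma_{j}\theta^{-j}e^{-y}.
$$
Thus $U_{0}(t)=e^{-t}$, and $\log U_{j}$ is affine with slope $-1/\gamma_{j}$. We put
$$
U=\inf_{j\geq0}U_{j},\qquad I_{j}=\{U=U_{j}\},\qquad J_{j}=t_{j}^{-1}(I_{j}),
$$
and, for $j\geq1$,
$$
\OO_{j}=\{(t_{j}(y),t_{j-1}(y)):y\in J_{j}\}.
$$
Note that $\log U$ is concave.

\begin{lemma}\label{profile}
\textup{(i)} There are points $K_{1}>K_{2}>\dots\to-\infty$ such that $I_{0}=[K_{1},\infty)$ and $I_{j}=[K_{j+1},K_{j}]$ for $j\geq1$. Each $J_{j}$ contains $[-1-\ell,-1]$, and $J_{j}$ converges to this interval as $j\to\infty$. For $j\geq1$ we have $J_{j}\subset[-2-\ell,-\frac14]$.

\textup{(ii)} For all $t,\tau\in\R$ we have $U(t)\leq\rho(t,\tau)+U(\tau)$, with equality exactly on $\bigcup_{j\geq1}\OO_{j}$. If $(t,\tau)\in\OO_{j}$, then $t<\tau\leq-\frac14$, the point $\tau$ is interior to $I_{j-1}$, and $U(\tau)=\theta\gamma_{j-1}\rho(t,\tau)$.

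\textup{(iii)} $U(t)\leq\min\{e^{-t},Ce^{-(1-\theta)t}\}$.
\end{lemma}

\begin{proof}
(i) The solution of $U_{j}(t)=e^{x}$ is $T_{j}(x)=t_{j}(\log\gamma_{j}+j\ell-x)$. For $j\geq1$, the mean value theorem gives $\xi_{j}\in(\gamma_{j-1},\gamma_{j})$ such that
$$
T_{j}(x)-T_{j-1}(x)=\gamma_{j}\log\gamma_{j}-\gamma_{j-1}\log\gamma_{j-1}+\theta^{j}(j\ell-x)=\theta^{j}(x_{j}-x),
$$
where $x_{j}=j\ell+1+\log\xi_{j}$. The sequence $x_{j}$ increases to $\infty$. Hence $j$ minimizes $i\mapsto T_{i}(x)$ exactly when $x_{j}\leq x\leq x_{j+1}$, where $x_{0}=-\infty$. This gives the form of $I_{j}$, with $K_{j}=T_{j}(x_{j})=T_{j-1}(x_{j})$. It also gives
$$
J_{j}=\Big[-1-\ell-\log\frac{\xi_{j+1}}{\gamma_{j}},\ -1+\log\frac{\gamma_{j}}{\xi_{j}}\Big],
$$
with right endpoint $+\infty$ if $j=0$. Both quotients lie in $(1,2)$ and tend to $1$, so (i) follows.

(ii) One checks that $\rho(t_{j}(y),t_{j-1}(y))=\theta^{-j}e^{-y}$. Therefore, if $t=t_{j}(y')$, $\tau=t_{j-1}(y)$ and $b=\theta\gamma_{j-1}$, then
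\begin{equation}\label{convex}
\frac{\rho(t,\tau)+U_{j-1}(\tau)}{U_{j}(t)}=\frac{e^{b(y-y')}+be^{-(y-y')}}{1+b}\geq1+c|y-y'|^{2},
\end{equation}
with equality for $y=y'$. Choose $j$ with $\tau\in I_{j-1}$. We obtain $\rho+U(\tau)\geq U_{j}(t)\geq U(t)$, and equality forces $(t,\tau)\in\OO_{j}$.

Conversely, on $\OO_{j}$ we have $U(t)=\rho+U_{j-1}(\tau)\geq\rho+U(\tau)$. So equality holds, $t<\tau$, $\tau\in I_{j-1}$ and $U(\tau)=b\rho$. The function $\rho(t,\cdot)+U$ has a minimum at $\tau$, which is impossible at the points $K_{i}$, where $U'$ jumps downwards. Finally $\tau=t_{j-1}(y)\leq y\leq-\frac14$.

(iii) We have $U\leq U_{0}$, and by (ii) also $U(t)\leq\sum_{n\geq0}\rho(t+n,t+n+1)$.
\end{proof}

The coordinate $y$ is conserved along optimal jumps. We need a stable version of this fact which is uniform in $j$. Let $y_{*}=-1-\frac\ell2$ and
$$
D_{j}=t_{j}\big((y_{*}-\tfrac\ell8,y_{*}+\tfrac\ell8)\big),\qquad D_{j}'=t_{j}\big([y_{*}-\tfrac\ell4,y_{*}+\tfrac\ell4]\big).
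$$
Define $\phi:\R\to[0,1]$ by
$$
\phi(t_{j}(y))=\min\{1,\,8|y-y_{*}|/\ell\}\quad\mbox{ for } y\in J_{j},\ j\geq0.
$$
Then $\Lip\phi\leq8/\ell$ and $\{\phi<1\}=\bigcup_{j}D_{j}$.

\begin{lemma}\label{phase}
There is $g_{0}=g_{0}(N,\sigma)>0$ with the following property. Let $0<g\leq g_{0}$, $t<\tau$ and $\rho(t,\tau)+U(\tau)\leq(1+g)U(t)$. Then
$$
\tau-t\geq c\quad\mbox{ and }\quad|\phi(t)-\phi(\tau)|\leq C\sqrt g .
$$
If in addition $t\in D_{j}$, then $j\geq1$ and $\tau\in D'_{j-1}$.
\end{lemma}

\begin{proof}
Since $\rho(t,\tau)\geq e^{-(1-\theta)t}\geq cU(t)$, we have $e^{t-\tau}\leq U(\tau)/U(t)\leq1+g-c$. This gives the first inequality.

Write $\tau=t_{i-1}(y)$ with $y\in J_{i-1}$, and $t=t_{i}(y')$. By \eqref{convex},
\begin{equation}\label{near}
|y-y'|\leq C\sqrt g,\qquad U_{i}(t)\leq(1+g)U(t).
\end{equation}
We claim that $\dist(t,I_{i})\leq\ell/4$ if $g_{0}$ is small. For $i$ larger than some $i_{0}(N,\sigma)$ this follows from the first inequality in \eqref{near}, because $J_{i-1}$ is close to $[-1-\ell,-1]\subset J_{i}$. For $i\leq i_{0}$ it follows from the second one, because by concavity $U_{i}\geq(1+c)U$ at distance at least $\ell/4$ from $I_{i}$.

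If $t\in D_{j}$, the claim forces $j=i$, and then $\tau\in D'_{j-1}$ by \eqref{near}. If $\tau\in D_{i-1}$, then $t\in D_{i}'$ by \eqref{near}. In both cases $y'\in J_{i}$, so that $|\phi(t)-\phi(\tau)|\leq C|y-y'|$. In all other cases $\phi(t)=\phi(\tau)=1$.
\end{proof}

\section{Autonomous case}\label{Sect3}

\subsection{Functional setting in the autonomous case}
We treat \eqref{P} and \eqref{PB} together. Symmetric decreasing rearrangement does not increase $[u]$, see \cite{AL,FS}. So it is enough to minimize \eqref{S} among nonnegative, radial and nonincreasing functions. We write
$$
u(x)=v(t),\qquad |x|=r_{0}e^{pt/N}.
$$
For \eqref{P} we take $r_{0}^{\sigma}=2p|\mathbb S^{N-1}|/N$ and $d=\infty$. For \eqref{PB} we take $r_{0}=1$ and $d=0$, so that $v=0$ on $[0,\infty)$. In polar coordinates,
\begin{align*}
[u]^{p}&=2|\mathbb S^{N-1}|^{2}r_{0}^{N-\sigma}\frac{p^{2}}{N^{2}}\iint_{t<\tau}\Big|\frac{v(t)-v(\tau)}{\rho(t,\tau)}\Big|^{p}\kappa(\tau-t)\,dtd\tau,\\
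|u|_{q}^{q}&=|\mathbb S^{N-1}|r_{0}^{N}\frac pN\int_{\R}|v|^{q}e^{pt}\,dt .
\end{align*}

We call a pair $(t,\tau)$ with $t<\tau<d$ a \emph{link}, and a point $t<d$ a \emph{sink}. On the disjoint union of links and sinks we define a function $\nabla v$ and a measure $m$ by
$$
\begin{array}{lll}
\nabla v(t,\tau)=\dfrac{v(t)-v(\tau)}{\rho(t,\tau)},\quad& dm=\kappa(\tau-t)\,dtd\tau\quad&\mbox{on links},\\[3mm]
\nabla v(t)=e^{t}v(t),& dm=w(t)\,dt&\mbox{on sinks}.
\end{array}
$$
Here $w=1$ for \eqref{P}, and $w(t)=\int_{0}^{\infty}e^{-p\theta\tau}\kappa(\tau-t)\,d\tau$ for \eqref{PB}. By Lemma \ref{kernel},
\begin{equation}\label{w}
w(t)\leq C\big(1+(d-t)^{-1-\sigma}\big),\qquad \Big|\frac{w(t')}{w(t)}-1\Big|\leq Ce^{-pb/N}\ \mbox{ if } t,t'\leq-b\leq-\frac Np .
\end{equation}
Up to positive factors, $\|u\|^{p}$ and $|u|_{q}^{q}$ are equal to
$$
E(v)=\int|\nabla v|^{p}\,dm\quad\mbox{ and }\quad Q(v)=\int_{\R}|v|^{q}e^{pt}\,dt .
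$$
Let $X$ be the space of functions $v$ with $v=0$ on $[d,\infty)$ and $E(v)<\infty$. We put $\gamma=q/p\in(1,\frac1{1-\theta})$ and
$$
Z=\sup\{Q(v):v\in X,\ E(v)=1\}.
$$
We denote by $\M_{q}$ the set of nonnegative nonincreasing maximizers. After multiplication by a constant which depends only on the parameters, its elements are the radial nonincreasing ground states.

\begin{lemma}\label{upper}
Let $v\in X$ be nonnegative and nonincreasing with $E(v)\leq1$. Then $0\leq\nabla v\leq\Lambda$ and $v\leq\Lambda U$, where $\Lambda=(Cp^{2})^{1/p}$.
\end{lemma}

\begin{proof}
Let $t<\tau$ be real numbers. On the square $(t-\frac1p,t)\times(\tau,\tau+\frac1p)$ we have $\nabla v\geq e^{-2/p}\nabla v(t,\tau)$. In both problems $E(v)\geq\iint_{t'<\tau'}|\nabla v|^{p}\kappa\,dt'd\tau'$, and hence $\nabla v(t,\tau)\leq\Lambda$. For \eqref{PB}, the choice $\tau=0$ gives $e^{t}v(t)\leq\Lambda$. For \eqref{P} the same bound follows by integrating over the sinks in $(t-\frac1p,t)$.

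Thus $v\leq\Lambda U$ on $I_{0}$. If $t\in I_{j}$ with $j\geq1$, we take $(t,\tau)\in\OO_{j}$ and get by induction $v(t)\leq\Lambda\rho(t,\tau)+\Lambda U(\tau)=\Lambda U(t)$.
\end{proof}

To $v\in\M_{q}$ we associate the function $F=\nabla v$ and the measures
$$
d\mu=Z^{-1}v^{q}e^{pt}\,dt,\qquad d\pi=F^{p}\,dm\ \mbox{ on links},\qquad d\nu=F^{p}\,dm\ \mbox{ on sinks}.
$$
Both $\mu$ and $\pi+\nu$ have total mass one.

\begin{lemma}\label{exist}
The set $\M_{q}$ is not empty. Every $v\in\M_{q}$ is positive on $(-\infty,d)$ and satisfies
\begin{equation}\label{EL}
\int F^{p-1}\nabla z\,dm=\int\frac zv\,d\mu\quad\mbox{ for all } z\in X .
\end{equation}
If $p$ is fixed, $q_{n}\to q\in(p,p^{*}_{s})$ and $v_{n}\in\M_{q_{n}}$, then a subsequence converges pointwise to some $v\in\M_{q}$, and the corresponding measures $\mu_{n}$ converge to $\mu$ in total variation.
\end{lemma}

\begin{proof}
By Lemmas \ref{upper} and \ref{profile}(iii), the functions $v^{q}e^{pt}$, with $v$ as in Lemma \ref{upper} and $q$ in a compact subset of $(p,p^{*}_{s})$, have a common integrable majorant. Existence and compactness then follow from Helly's theorem, Fatou's lemma and dominated convergence.

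The Euler-Lagrange equation is $\int F^{p-1}\nabla z\,dm=Z^{-1}\int v^{q-1}ze^{pt}dt$. If $v$ vanished on an interval $(t_{0},d)$, a bump function $z\geq0$ supported there would make the left side negative and the right side zero.
\end{proof}

Our comparison functions are truncations of $U$. Let $d_{0}=\min\{d,1\}$, and for $L\geq1$ and $0<a\leq1/p$ let
$$
W(t)=W_{L,a}(t)=\min\{U(t),\,U(-L),\,(d_{0}-t)_{+}/a\}.
$$

\begin{lemma}\label{barrier}
If $p$ is large in terms of $L$, then $W=U$ on $[-L,d_{0}-2a]$, $0\leq\nabla W\leq e^{2a}$ and $E(W)\leq C_{L}a^{-1-\sigma}$.
\end{lemma}

\begin{proof}
For large $p$ the function $W$ is $1/a$-Lipschitz and equals $\min\{U,U(-L)\}$ on $(-\infty,d_{0}-2a]$. So $\nabla W\leq1$ on the links with $\tau\leq d_{0}-2a$, by Lemma \ref{profile}(ii). Since $W\leq e^{-t}$, we have $\nabla W\leq e^{-\theta\tau}\leq e^{2a}$ on the other links, and $\nabla W\leq1$ on sinks.

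Moreover $\nabla W\leq C(\tau-t)/a$ on links and $\nabla W\leq(d-t)/a$ on sinks. By Lemma \ref{kernel} and \eqref{w}, the density of $(\nabla W)^{p}dm$ is therefore at most $Ca^{-1-\sigma}\nabla W$. The Lebesgue integral of $\nabla W$ is at most $C_{L}$.
\end{proof}

\subsection{Estimates for ground states}
In the rest of this section $k\geq2$ is fixed,
\begin{equation}\label{range}
|\gamma-\gamma_{k}|\leq p^{-1/2},
\end{equation}
and $v\in\M_{q}$. We always take $p$ large in terms of $N,\sigma,k$. In particular $\gamma_{k-1}<\gamma<\gamma_{k+1}$, $\Lambda\leq\exp(p^{-1/2})$, and each constant $C_{k}$ is at most $p$.

The function
$$
G(t)=t+\gamma\log U(t)
$$
is concave, with slope $1-\gamma/\gamma_{j}$ on $I_{j}$. It attains its maximum $G^{*}$ at an endpoint of $I_{k}$, and it is constant on $I_{k}$ when $\gamma=\gamma_{k}$.

\begin{lemma}\label{mass}
We have $p^{-C}\leq Ze^{-pG^{*}}\leq p^{C}$, and
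\begin{equation}\label{mu}
\mu(A)\leq p^{C}\exp\Big((p-1)\sup_{A}(G-G^{*})\Big)
\end{equation}
for every Borel set $A$. Moreover $v\leq e^{Ck^{2}}$.
\end{lemma}

\begin{proof}
Take $W=W_{L,1/p}$ with $L=1-K_{k+1}$. Since $W$ is nonincreasing and equals $U$ on $I_{k}$, we have $Q(W)\geq e^{pG^{*}}/p$. Hence $Z\geq Q(W)/E(W)^{\gamma}\geq p^{-C}e^{pG^{*}}$. On the other hand $v^{q}e^{pt}\leq p^{C}e^{pG}$ by Lemma \ref{upper}, and $\int e^{G-G^{*}}dt\leq C_{k}$. This gives the upper bound for $Z$ and \eqref{mu}.

For the last assertion we use De Giorgi's truncations. Let $f(b)=\mu(\{v>b\})$ and $z=(v-b)_{+}$. Since $0\leq\nabla z\leq F$, equation \eqref{EL} gives $E(z)\leq f(b)$. From $Q(z)\leq ZE(z)^{\gamma}$ we obtain
\begin{equation}\label{DG}
(1-b/b')^{q}f(b')\leq f(b)^{\gamma}\quad\mbox{ for } b'>b>0 .
\end{equation}
Let $b_{0}=2U(K_{k+2})\leq e^{Ck}$. Then $\{v>b_{0}\}\subset(-\infty,K_{k+2})$, and on this half-line $G^{*}-G\geq(\gamma_{k+1}-\gamma)\ell$. By \eqref{mu}, $f(b_{0})\leq e^{-p\alpha_{0}}$ with $\alpha_{0}=c\theta^{k}$. Define
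$$
\alpha_{n}=\gamma^{n/2}\alpha_{0},\qquad 1-\frac{b_{n}}{b_{n+1}}=\exp\big(-(1-\gamma^{-1/2})\alpha_{n}\big).
$$
By \eqref{DG} and induction, $f(b_{n})\leq e^{-p\alpha_{n}}$. Since $\gamma\geq1+\theta$, at most $Ck$ indices have $\alpha_{n}\leq1$, and for each of them $\log(b_{n+1}/b_{n})\leq Ck$. The sum of $\log(b_{n+1}/b_{n})$ over the other indices is at most $C$. Hence $v\leq\lim b_{n}\leq e^{Ck^{2}}$.
\end{proof}

On links we have $F(t,\tau)\leq v(t)e^{(1-\theta)t}$. We can therefore fix, once and for all,
$$
L=Ck^{2}\geq1\quad\mbox{ such that }\quad F(t,\tau)<\tfrac12\ \mbox{ if } t\leq-L .
$$
Lemmas \ref{profile}(iii), \ref{upper} and \ref{mass} also give
\begin{equation}\label{vrho}
\frac{v(t)}{\rho(t,\tau)}\leq C\ \mbox{ for } t<\tau,\qquad \iint_{t<\tau}\frac{v(t)}{\rho(t,\tau)}\,dtd\tau=\frac1\theta\int_{\R}v(t)e^{(1-\theta)t}dt\leq C_{k}.
\end{equation}
By Lemma \ref{kernel}, the function on links
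$$
H(t,\tau)=\frac{v(t)}{\rho(t,\tau)}\min\{1,\tau-t\}
$$
satisfies $\int H^{p}dm\leq C^{p}C_{k}$, and thus
\begin{equation}\label{H}
\|H\|_{L^{p}(m)}\leq C .
\end{equation}

For $g>0$ we call a link \emph{$g$-regular} if $F(t,\tau)\geq e^{-g}$ and $\tau\leq d_{0}-3e^{-pg}$. Let $\Sigma_{g}$ be the set of all other links. The next lemma shows that $\pi$ is almost entirely carried by regular links, and that these are almost optimal jumps.

\begin{lemma}\label{regular}
There is $g_{1}=g_{1}(N,\sigma)\in(0,\log2)$ such that the following holds for $p^{-1/2}\leq g\leq g_{1}$.

\textup{(i)} $\pi(\Sigma_{g})\leq e^{-cpg}$.

\textup{(ii)} If $(t,\tau)$ is $g$-regular, then $-L<t<\tau<1$,
$$
e^{-Cg}U(\tau)\leq v(\tau)\leq e^{g}U(\tau),\qquad \rho(t,\tau)+U(\tau)\leq(1+Cg)U(t),
$$
and the conclusions of Lemma \ref{phase} hold.

\textup{(iii)} $\nu((-\infty,K_{1}-b])\leq p^{C}e^{-cpb}$ for all $b>0$.
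\end{lemma}

\begin{proof}
(i) We have to control the singularity of $\kappa$. For $b\in(0,1)$ let $\tilde v(t)=\frac1b\int_{t}^{t+b}v$. We have $E(v(\cdot+h))\leq E(v)$ for $h\geq0$, so $\tilde v\in X$ and $E(\tilde v)\leq1$ by convexity. Since $v(\cdot+b)\leq\tilde v\leq v$,
$$
\int\frac{\tilde v}{v}\,d\mu\geq\int\Big(\frac{\tilde v}{v}\Big)^{q}d\mu\geq\frac{Q(v(\cdot+b))}{Z}=e^{-pb}.
$$
Together with \eqref{EL} this yields
$$
\int\Big((\nabla\tilde v)^{p}-F^{p}-pF^{p-1}(\nabla\tilde v-F)\Big)dm\leq p(1-e^{-pb})\leq p^{2}b .
$$
The integrand is nonnegative, and it is at least $F^{p}$ where $\nabla\tilde v\leq F/2$. On the remaining links, $\tilde v'\geq-v/b$ and \eqref{vrho} give $F<2\nabla\tilde v\leq C(\tau-t)/b$, and so $F^{1+\sigma}\kappa\leq Cb^{-1-\sigma}$. Hence
\begin{equation}\label{thin}
\pi(\Sigma_{g})\leq p^{2}b+Cb^{-1-\sigma}\iint_{\Sigma_{g}}F^{p-1-\sigma}\,dtd\tau .
\end{equation}
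By \eqref{vrho}, the links with $F<e^{-g}$ contribute at most $C_{k}e^{-pg}$ to the last integral. For \eqref{P} there are no other links in $\Sigma_{g}$ if $g_{1}<\theta/2$, because $F\leq\Lambda e^{-\theta\tau}$. For \eqref{PB} the other links satisfy $-3e^{-pg}<\tau<0$ and $F^{p-1-\sigma}\leq p^{C}e^{t}$, so they contribute at most $p^{C}e^{-pg}$. With $b=e^{-pg/(2+\sigma)}$, \eqref{thin} gives $\pi(\Sigma_{g})\leq p^{C}b$. Since $pg\geq\sqrt p$, this proves (i).

(ii) The bound $t>-L$ follows from the choice of $L$. Let
$$
a=e^{-pg},\qquad\lambda=e^{-(6+\sigma)g},\qquad W=W_{L,a},\qquad z=(\lambda W-v)_{+},
$$
and note that $a\leq g/4$. The value of $\nabla z$ always lies between $0$ and $\lambda\nabla W-F$. Thus $F^{p-1}\nabla z\leq(\lambda\nabla W)^{p}$ where $\nabla z>0$. As $z\geq0$, equation \eqref{EL} and Lemma \ref{barrier} give
\begin{equation}\label{neg}
\int_{\{\nabla z<0\}}F^{p-1}|\nabla z|\,dm\leq\lambda^{p}E(W)\leq C_{k}a^{5}.
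\end{equation}

Suppose that $v(\tau)\leq e^{-g}\lambda U(\tau)$, and let $(t',\tau')\in(t-a,t)\times(\tau,\tau+a)$. At this link $F\geq e^{-g-2a}\geq e^{-2g}$, $\lambda\nabla W\leq e^{-3g}$ and $\rho\leq C_{k}$. Also $W(\tau')=U(\tau')$, so that
$$
z(\tau')\geq\lambda U(\tau)(e^{-a}-e^{-g})\geq cg .
$$
It follows that
$$
-\nabla z(t',\tau')=\min\Big\{\frac{z(\tau')}{\rho},\ F-\lambda\nabla W\Big\}\geq\frac{g}{C_{k}}\geq\frac1p .
$$
This square contributes at least $ca^{4}/p$ to the left side of \eqref{neg}, which is impossible because $a\leq e^{-\sqrt p}$.

Hence $v(\tau)\geq e^{-(7+\sigma)g}U(\tau)$. By Lemma \ref{upper} we have $v\leq e^{g}U$, and therefore
$$
e^{g}U(t)\geq v(t)=v(\tau)+F\rho\geq e^{-(7+\sigma)g}\big(U(\tau)+\rho\big).
$$
If $g_{1}$ is small, Lemma \ref{phase} applies.

(iii) For $t\leq K_{1}$ we have $w\leq C$ and $F(t)\leq\Lambda e^{t}U_{1}(t)=\Lambda e^{-\theta(K_{1}-t)/(1+\theta)}$.
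\end{proof}

We shall use the maximality of $v$ through two kinds of variations. The first changes the values of $v$, and the second changes the variable $t$.

\begin{lemma}\label{var}
\textup{(i)} There is $A=A(N,\sigma)$ such that, if $p^{-1/2}\leq g\leq g_{1}$ and $A(\sup|\psi|+\Lip\psi)\leq pg$, then
\begin{equation}\label{V1}
\Big(\int e^{\gamma\psi}d\mu\Big)^{\frac1\gamma}\leq\int_{\Sigma_{g}^{c}}e^{\psi(t)}\Big|1+\frac{v(\tau)}{F\rho}\Big(1-e^{\frac{\psi(\tau)-\psi(t)}{p}}\Big)\Big|^{p}d\pi+\int e^{\psi}d\nu+e^{-cpg}.
\end{equation}

\textup{(ii)} Let $\eta$ be bounded and Lipschitz, with $\eta=0$ on $[-b,\infty)$ for some $b>0$. Let $Y(t)=t+\eta(t)/p$. If $p\geq\max\{2\Lip\eta,N/b\}$, then
\begin{equation}\label{V2}
\Big(\int e^{\eta}Y'd\mu\Big)^{\frac1\gamma}\leq\int e^{\eta(t)-\theta\eta(\tau)}Y'(t)Y'(\tau)\frac{\kappa(Y(\tau)-Y(t))}{\kappa(\tau-t)}\,d\pi+\int e^{\eta}Y'\frac{w\circ Y}{w}\,d\nu,
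\end{equation}
and the integrands are bounded by $Ce^{2\sup|\eta|}$.
\end{lemma}

\begin{proof}
Both inequalities come from $(Q(z)/Z)^{1/\gamma}\leq E(z)$. For a bounded Lipschitz function $\chi$ we have $\nabla(v\chi)=\chi F$ on sinks, and
\begin{equation}\label{prod}
\nabla(v\chi)=\chi(t)F+\frac{v(\tau)}{\rho}\big(\chi(t)-\chi(\tau)\big)
\end{equation}
on links. In particular $v\chi\in X$, by \eqref{H}. In (i) we take $z=ve^{\psi/p}$, and only $\Sigma_{g}$ needs an estimate. Since $|\nabla z|\leq e^{g/A}(F+CgH/A)$, Minkowski's inequality, \eqref{H} and Lemma \ref{regular}(i) give
$$
\|\nabla z\|_{L^{p}(\Sigma_{g},m)}\leq e^{g/A}\big(e^{-cg}+Cg/A\big)\leq e^{-cg/2}
$$
if $A$ is large. In (ii) we take $z=v\circ Y^{-1}$ and change variables. The bound on the integrands follows from $\frac12\leq Y'\leq\frac32$, Lemma \ref{kernel} and \eqref{w}.
\end{proof}

\subsection{Concentration of ground states}
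In this subsection and in the next one we consider a sequence $p=p_{n}\to\infty$, exponents $q_{n}$ satisfying \eqref{range}, and $v_{n}\in\M_{q_{n}}$. We mostly omit the index $n$.

\begin{proposition}\label{dirac}
Along a subsequence, $\mu$ converges weakly to the Dirac mass at a point $\bar t=t_{k}(\bar y)\in I_{k}$. If $\bar t$ is interior to $I_{k}$, then there are points $\tau_{n}\to t_{k-1}(\bar y)$ with $v_{n}(\tau_{n})/U(\tau_{n})\to1$.
\end{proposition}

\begin{proof}
We pass to a subsequence along which the three measures converge. By \eqref{mu}, $\mu$ converges weakly to a probability measure $\bar\mu$ on $I_{k}$. By Lemma \ref{regular} with $g=p^{-1/2}$ and Lemma \ref{profile}(ii), $\pi$ converges weakly to a finite sum $\bar\pi=\sum_{j}\bar\pi_{j}$, where $\bar\pi_{j}$ is supported in $\OO_{j}$. By Lemma \ref{regular}(iii), $\nu$ converges vaguely to a measure $\bar\nu$ on $I_{0}$.

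Let $\psi$ be Lipschitz with compact support in $(-\infty,0)$. On the $p^{-1/2}$-regular links, the integrand in \eqref{V1} is uniformly equal to
$$
\exp\Big(\psi(t)+\frac{U(\tau)}{\rho}\big(\psi(t)-\psi(\tau)\big)+o(1)\Big),
$$
and the one in \eqref{V2}, with $\eta=\psi$, to $\exp(\psi(t)-\theta\psi(\tau)+o(1))$. We subtract the total mass of $\pi+\nu$ from both sides and use Lemma \ref{profile}(ii). In the limit we find
\begin{align}
\Big(\int e^{\gamma_{k}\psi}d\bar\mu\Big)^{\frac1{\gamma_{k}}}-1&\leq\sum_{j}\int\big(e^{\gamma_{j}\psi(t)-\theta\gamma_{j-1}\psi(\tau)}-1\big)d\bar\pi_{j}+\int(e^{\psi}-1)\,d\bar\nu,\label{L1}\\
\Big(\int e^{\psi}d\bar\mu\Big)^{\frac1{\gamma_{k}}}-1&\leq\int\big(e^{\psi(t)-\theta\psi(\tau)}-1\big)d\bar\pi+\int(e^{\psi}-1)\,d\bar\nu.\label{L2}
\end{align}
By dominated convergence these inequalities hold for $\psi=b\mathbf 1_{S}$, where $b\in\R$ and $S\subset(-\infty,0)$ is compact. They are equalities at $b=0$, so the derivatives at $b=0$ agree:
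\begin{align}
\bar\mu(S)&=\sum_{j}\big(\gamma_{j}\bar\pi_{j}(t\in S)-\theta\gamma_{j-1}\bar\pi_{j}(\tau\in S)\big)+\bar\nu(S),\label{B1}\\
\bar\mu(S)&=\gamma_{k}\big(\bar\pi(t\in S)-\theta\bar\pi(\tau\in S)+\bar\nu(S)\big).\label{B2}
\end{align}

We claim that $\bar\pi_{j}=0$ for $j>k$. Otherwise let $j>k$ be the largest index with $\bar\pi_{j}\neq0$, and take $S=I_{j}$. Then $\bar\nu(S)=0$, and $\bar\pi(\tau\in S)=0$ by Lemma \ref{profile}(ii). Subtracting \eqref{B2} from \eqref{B1} gives
$$
(\gamma_{j}-\gamma_{k})\,\bar\pi_{j}(\OO_{j})+(\gamma_{j-1}-\gamma_{k})\,\bar\pi_{j-1}(t\in I_{j})=0,
$$
which is absurd.

So $\bar\pi$ is supported in $\OO=\OO_{1}\cup\dots\cup\OO_{k}$. By Lemma \ref{profile}(ii), no link of $\OO$ ends in $I_{k}$, and no two of them end at the same point. Given a compact interval $S_{0}\subset I_{k}$, let $S$ consist of $S_{0}$ and of all the points which can be reached from $S_{0}$ along links of $\OO$. Then $S$ is a compact subset of $(-\infty,0)$ and $S\cap I_{k}=S_{0}$. Moreover, for $(t,\tau)\in\OO$ we have $t\in S$ if and only if $\tau\in S$. Since $\gamma_{j}-\theta\gamma_{j-1}=1$, \eqref{B1} reads
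$$
\alpha:=\bar\mu(S_{0})=\bar\pi(t\in S)+\bar\nu(S).
$$
Now \eqref{L1} with $\psi=\mathbf 1_{S}$ becomes $1-\alpha+\alpha e^{\gamma_{k}}\leq(1-\alpha+\alpha e)^{\gamma_{k}}$. By strict convexity $\alpha\in\{0,1\}$. Hence $\bar\mu$ is a Dirac mass at some point $\bar t$.

If $\bar t$ is interior to $I_{k}$, then \eqref{B2} with $S=\{\bar t\}$ shows that $\bar\pi$ gives mass $1/\gamma_{k}$ to the link $(\bar t,t_{k-1}(\bar y))$. This link is therefore a limit of $p^{-1/2}$-regular links, and Lemma \ref{regular}(ii) gives the last assertion.
\end{proof}

\subsection{Instability result}
We now come to the main step. Let $t_{*}=t_{k}(y_{*})$, which is an interior point of $I_{k}$.

\begin{proposition}\label{unstable}
There is $k_{0}=k_{0}(N,\sigma)$ such that, if $k\geq k_{0}$, the point $\bar t$ in Proposition \ref{dirac} is different from $t_{*}$.
\end{proposition}

\begin{proof}
Assume that $\bar t=t_{*}$. Let $\delta_{k}=c_{*}L^{-2}$, where $c_{*}=c_{*}(N,\sigma)$ is a small constant to be chosen.

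\smallskip
\noindent\textsc{Step 1}: We prove that
\begin{equation}\label{conc}
\mu(\phi=1)\leq e^{-\delta_{k}p/2},\qquad \pi(\phi(t)=1)+\nu(\phi=1)\leq e^{-\delta_{k}p/2}.
\end{equation}
Consider the Laplace transforms
$$
P(\lambda)=\int e^{\lambda\phi}d\mu,\qquad R(\lambda)=\int e^{\lambda\phi(t)}d\pi+\int e^{\lambda\phi}d\nu,
$$
which are at least $1$ for $\lambda\geq0$. For $1\leq\lambda\leq\delta_{k}p$ we put
$$
g=g(\lambda)=A_{0}\lambda/p+p^{-1/2}.
$$
Here $A_{0}=A_{0}(N,\sigma)$ is large and is fixed before $c_{*}$. By taking $c_{*}$ small and then $p$ large, we can make $L\sqrt g$ as small as we wish. In particular $g\leq g_{1}$.

On $g$-regular links we have $|\phi(t)-\phi(\tau)|\leq C\sqrt g$ and $v(\tau)/(F\rho)\leq C$. So \eqref{V1} with $\psi=\lambda\phi$ gives
\begin{equation}\label{M1}
P(\gamma\lambda)^{1/\gamma}\leq e^{C\lambda\sqrt g}R(\lambda)+e^{-cpg}.
\end{equation}
To bound $R$ by $P$ we use the equation. Let
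$$
\chi=\exp\big(\lambda\phi+A_{1}\lambda\sqrt g\,\zeta\big),\qquad \zeta(t)=\min\{(1-t)_{+},L+1\}.
$$
On $g$-regular links $\zeta(t)-\zeta(\tau)=\tau-t\geq c$. Hence $\chi(\tau)\leq\chi(t)$ there, if $A_{1}=A_{1}(N,\sigma)$ is large. We may assume that $A_{1}\sqrt g\,(L+1)\leq1$. Then $|\chi(t)-\chi(\tau)|\leq Ce^{3\lambda}\min\{1,\tau-t\}$ on all links. We take $z=v\chi$ in \eqref{EL}. By \eqref{prod}, H\"older's inequality, \eqref{H} and Lemma \ref{regular}(i),
\begin{equation}\label{M2}
R(\lambda)\leq\int\chi\,d\mu+Ce^{3\lambda}\int_{\Sigma_{g}}F^{p-1}H\,dm\leq e^{CL\lambda\sqrt g}P(\lambda)+Ce^{3\lambda-cpg}.
\end{equation}

If $A_{0}$ is large, the last terms in \eqref{M1} and \eqref{M2} are at most $Ce^{-c\sqrt p}\leq\lambda\sqrt g$. Since $P,R\geq1$, they can be absorbed, and we get
\begin{equation}\label{M3}
\frac{\log P(\gamma\lambda)}{\gamma\lambda}\leq\frac{\log R(\lambda)}{\lambda}+C\sqrt{g(\lambda)}\leq\frac{\log P(\lambda)}{\lambda}+CL\sqrt{g(\lambda)} .
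\end{equation}
We apply this to the numbers $\lambda_{i}=\gamma^{-i}\delta_{k}p$ which are at least $1$. The smallest of them lies in $[1,\gamma)$, and for it $\log P(\lambda_{i})=o(1)$, because $\mu$ concentrates at $t_{*}$ and $\phi(t_{*})=0$. Moreover
$$
\sum_{i}\sqrt{g(\lambda_{i})}\leq C\sqrt{\delta_{k}}+Cp^{-1/4}\log p .
$$
Summing \eqref{M3}, we find that $\log P(\delta_{k}p)$ and $\log R(\delta_{k}p)$ are at most $(C\sqrt{c_{*}}+o(1))\delta_{k}p$. This is less than $\delta_{k}p/2$ if $c_{*}$ is small, and \eqref{conc} follows from Markov's inequality.

\smallskip
\noindent\textsc{Step 2}: We prove that
\begin{equation}\label{small}
\mu(D_{k-1})\leq C_{k}e^{-\delta_{k}p/2}.
\end{equation}
Let $\eta$ be the continuous function which equals $\gamma_{j}$ on $D_{j}'$ for every $j\geq0$, vanishes on $[-1,\infty)$, and is affine on the remaining intervals. Then $\sup|\eta|+\Lip\eta\leq C$. We apply \eqref{V2} to $\eta$ and to $-\eta$.

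Consider a $g_{1}$-regular link with $t\in D_{j}$. By Lemma \ref{regular}(ii) we have $j\geq1$, $\tau\in D'_{j-1}$ and $\tau-t\geq c$. Hence
$$
\eta(t)-\theta\eta(\tau)=\gamma_{j}-\theta\gamma_{j-1}=1 .
$$
By Lemma \ref{kernel}, the integrand in \eqref{V2} equals $e^{\pm1}(1+O(e^{-cp}))$ at almost every such link. By \eqref{w}, the same holds at the sinks in $D_{0}$, where $\eta=1$.

The remaining links lie in $\Sigma_{g_{1}}$ or have $\phi(t)=1$. The remaining sinks lie to the left of $K_{1}-\ell/4$ or have $\phi=1$. By Lemma \ref{regular} and \eqref{conc} their total mass is at most $Ce^{-\delta_{k}p/2}$, after reducing $c_{*}$ if necessary. So \eqref{V2} gives
$$
\sum_{j\geq0}e^{\pm(\gamma_{j}-\gamma)}\mu(D_{j})\leq1+Ce^{-\delta_{k}p/2}.
$$
We add the two inequalities and use $\sum_{j}\mu(D_{j})\geq1-e^{-\delta_{k}p/2}$. The result is
$$
\sum_{j\geq0}\big(\cosh(\gamma_{j}-\gamma)-1\big)\mu(D_{j})\leq Ce^{-\delta_{k}p/2}.
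$$
All the terms are nonnegative and $\gamma-\gamma_{k-1}\to\theta^{k}$, so \eqref{small} follows.

\smallskip
\noindent\textsc{Step 3}: We reach a contradiction. The points $\tau_{n}$ of Proposition \ref{dirac} converge to the center $\tau_{*}=t_{k-1}(y_{*})$ of $D_{k-1}$. By the monotonicity of $v$ and Lemma \ref{mass},
$$
\mu(D_{k-1})\geq\frac{v(\tau_{n})^{q}}{Z}\int_{\tau_{n}-1/p}^{\tau_{n}}e^{pt}dt\geq\exp\big(-p\,(G^{*}-G(\tau_{*})+o(1))\big).
$$
The slope of $G$ tends to $0$ on $I_{k}$ and to $-\theta^{k}/\gamma_{k-1}$ on $I_{k-1}$, and $|I_{k-1}|\leq C$. Hence $G^{*}-G(\tau_{*})\leq C\theta^{k}+o(1)$. Comparing with \eqref{small} and letting $p\to\infty$, we obtain
$$
ck^{-4}\leq\delta_{k}/2\leq C\theta^{k}.
$$
Since $c$ and $C$ do not depend on $k$, this is false for large $k$.
\end{proof}

\subsection{Multiple ground states for \eqref{P} and \eqref{PB}}

\begin{proof}[Proof of Theorem \ref{thm1}]
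Let $k\geq k_{0}$ and $\mathcal Q_{p}=[\gamma_{k}p-\sqrt p,\gamma_{k}p+\sqrt p]$. For large $p$ this interval is contained in $(p,p^{*}_{s})$. For $q\in\mathcal Q_{p}$ and $v\in\M_{q}$ set
$$
\bb(v)=\mu((-\infty,t_{*})).
$$
By Propositions \ref{dirac} and \ref{unstable}, every sequence of such functions with $p\to\infty$ has a subsequence along which $\bb$ tends to $0$ or to $1$. Therefore
\begin{equation}\label{gap}
\sup_{q\in\mathcal Q_{p}}\ \sup_{v\in\M_{q}}\min\{\bb(v),1-\bb(v)\}\to0\quad\mbox{ as } p\to\infty .
\end{equation}
Fix $p$ so large that this supremum is less than $\frac14$, and let
$$
\mathcal Q^{1}=\{q\in\mathcal Q_{p}:\bb(v)\geq\tfrac34\mbox{ for some } v\in\M_{q}\},\qquad
\mathcal Q^{2}=\{q\in\mathcal Q_{p}:\bb(v)\leq\tfrac14\mbox{ for some } v\in\M_{q}\}.
$$
These sets cover $\mathcal Q_{p}$, and they are closed by Lemma \ref{exist}.

If $\gamma=\gamma_{k}+p^{-1/2}$, the slope of $G$ on $I_{k}$ is $-p^{-1/2}/\gamma_{k}$. So $G-G^{*}\leq-cp^{-1/2}$ on $[t_{*},\infty)$, and \eqref{mu} gives $1-\bb(v)\leq p^{C}e^{-c\sqrt p}$. Thus the right endpoint of $\mathcal Q_{p}$ belongs to $\mathcal Q^{1}$. In the same way the left endpoint belongs to $\mathcal Q^{2}$.

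As $\mathcal Q_{p}$ is connected, there exists $q\in\mathcal Q^{1}\cap\mathcal Q^{2}$. The two corresponding elements of $\M_{q}$ give two different positive ground states. Finally, \eqref{gap} gives \eqref{sep} with $r=r_{0}e^{pt_{*}/N}$.
\end{proof}

The quantity $\bb$ extends to all $u\in L^{q}(\R^{N})\setminus\{0\}$ by
$$
\bb(u)=\frac{1}{|u|_{q}^{q}}\sup_{|S|=|\B_{r}|}\int_{S}|u|^{q}dx .
$$
This function is continuous, and it is invariant under translations, rearrangement and multiplication by constants. The rearrangement of a minimizer of \eqref{S} is again a minimizer. Hence, for the exponents just found,
\begin{equation}\label{gap2}
\bb(u)\notin[\tfrac14,\tfrac34]\ \mbox{ for every ground state } u,\qquad \bb(u_{1})>\tfrac34,\qquad\bb(u_{2})<\tfrac14 .
\end{equation}

\begin{remark}\label{rem}
For fixed $p$, there are at least two positive radial solutions for all $q$ near $q_{k}(p)$. Indeed, minimize the quotient in \eqref{S} on $\{\bb\geq\frac12\}$ and on $\{\bb\leq\frac12\}$. By rearrangement and the proof of Lemma \ref{exist}, both minima are attained by nonnegative radial nonincreasing functions. Comparison with $u_{1}$ and $u_{2}$ shows that, as $q\to q_{k}(p)$, these functions, once normalized, accumulate only at global minimizers. By \eqref{gap2} the constraints are not active for $q$ near $q_{k}(p)$. So we have two different local minimizers, which are positive as in Lemma \ref{exist}.
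\end{remark}

\section{Semiclassical case}\label{Sect4}

\subsection{Functional setting in the semiclassical case}
The exponents $s,p,q$ are now fixed so that \eqref{gap2} holds for \eqref{P}. After the substitution $x\mapsto\e x$, the nontrivial critical points of
$$
\I_{\e}(u)=\frac1p[u]^{p}+\frac1p\int_{\R^{N}}V(\e x)|u|^{p}dx-\frac1q\int_{\R^{N}}u_{+}^{q}\,dx
$$
give solutions of \eqref{Pe}; they are positive as in \cite[Remark 3.2]{AI}. Since $q>p>2$, the Nehari set $\N_{\e}=\{u\neq0:\langle\I'_{\e}(u),u\rangle=0\}$ is a complete $C^{2}$ manifold and a natural constraint. Let $c_{1}=(\frac1p-\frac1q)S_{q}^{q/(q-p)}$ be the ground state level of \eqref{P}. Given $h(\e)>0$ with $h(\e)\to0$, we write
$$
\widetilde\N_{\e}=\{u\in\N_{\e}:\I_{\e}(u)\leq c_{1}+h(\e)\}.
$$
We use the following results of \cite{AI}, in the case $f(t)=t_{+}^{q-1}$.

\begin{enumerate}
\item[(a)] \cite[Proposition 3.1]{AI}. There is $c_{\infty}>c_{1}$, independent of $\e$, such that the restriction of $\I_{\e}$ to $\N_{\e}$ satisfies the Palais-Smale condition at all levels below $c_{\infty}$.

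\item[(b)] \cite[Proposition 3.2]{AI}. Let $\e_{n}\to0$, $u_{n}\in\N_{\e_{n}}$ and $\I_{\e_{n}}(u_{n})\to c_{1}$. Along a subsequence there are points $y_{n}$ such that $u_{n}(\cdot+y_{n})$ converges in $W^{s,p}(\R^{N})$ and $\e_{n}y_{n}$ converges to a point of $M$.

\item[(c)] \cite[Lemmas 3.12--3.14]{AI}. There are continuous maps $\beta_{\e}:\N_{\e}\to\R^{N}$ with $\beta_{\e}(\widetilde\N_{\e})\subset M_{\delta}$ for small $\e$, and with the following property. Let $\omega$ be a positive ground state of \eqref{P}, and let $\psi$ be a cut-off function equal to $1$ on $[0,\frac\delta2]$ and to $0$ on $[\delta,\infty)$. For $y\in M$ let $\Phi^{\omega}_{\e}(y)$ be the positive multiple of $\psi(|\e x-y|)\,\omega(x-y/\e)$ which lies in $\N_{\e}$. Then $\I_{\e}(\Phi^{\omega}_{\e}(y))\to c_{1}$ and $\beta_{\e}(\Phi^{\omega}_{\e}(y))\to y$ as $\e\to0$, uniformly in $y\in M$.
\end{enumerate}

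The limit $\omega$ in (b) is a ground state of \eqref{P}. Indeed $V\geq1$ gives $\|\omega\|^{p}\leq|\omega_{+}|_{q}^{q}=S_{q}^{q/(q-p)}$, and the definition of $S_{q}$ forces equality and $\omega\geq0$.

\subsection{Multiple solutions for \eqref{Pe}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Phi^{1}_{\e}$ and $\Phi^{2}_{\e}$ be the maps in (c) built from the two ground states $u_{1}$ and $u_{2}$ of Theorem \ref{thm1}. Choose $h(\e)\to0$ such that $\I_{\e}\circ\Phi^{i}_{\e}<c_{1}+h(\e)$ on $M$ for $i=1,2$.

By (b) and \eqref{gap2}, for small $\e$ we have $\bb\neq\frac12$ on $\widetilde\N_{\e}$. Hence $\widetilde\N_{\e}$ is the union of the disjoint closed sets
$$
\widetilde\N^{1}_{\e}=\widetilde\N_{\e}\cap\{\bb\geq\tfrac12\},\qquad\widetilde\N^{2}_{\e}=\widetilde\N_{\e}\cap\{\bb\leq\tfrac12\}.
$$
Since $\bb(\Phi^{i}_{\e}(y))=\bb(\psi(\e|\cdot|)u_{i})\to\bb(u_{i})$, the map $\Phi^{i}_{\e}$ takes values in $\widetilde\N^{i}_{\e}$ for small $\e$. By (c), the composition
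$$
M\stackrel{\Phi^{i}_{\e}}{\longrightarrow}\widetilde\N^{i}_{\e}\stackrel{\beta_{\e}}{\longrightarrow}M_{\delta}
$$
is homotopic to the inclusion, along segments. The argument of Benci and Cerami \cite{BC} then shows that the category of $\widetilde\N^{i}_{\e}$ in itself is at least $\cat_{M_{\delta}}(M)$.

Each $\widetilde\N^{i}_{\e}$ is open and closed in the sublevel set $\widetilde\N_{\e}$, so it is invariant under the descending pseudo-gradient flow. In view of (a), the Ljusternik-Schnirelmann theorem \cite{Pa} applies to the two sets separately and gives at least $\cat_{M_{\delta}}(M)$ critical points in each. These are the two families. Their convergence follows from (b), with $x_{n}=\e_{n}y_{n}$. By \eqref{gap2}, the limits of the first family have $\bb>\frac34$ and those of the second have $\bb<\frac14$.
\end{proof}

\end{document}
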